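\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cB}{\mathcal{B}}
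\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}[2]{(\!(#1,#2)\!)}
\newcommand{\du}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Multi-domain FEM-BEM coupling without spurious quasi-resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study acoustic scattering by a composite object, using finite elements in its heterogeneous part and boundary integral equations in its homogeneous parts. Cross-points are allowed. The combined field couplings of Bonazzoli and Claeys are injective at all frequencies, but we show that their inverses can grow exponentially with the frequency in a non-trapping medium. We then construct a hybrid coupling and a multi-trace coupling that satisfy a G\r{a}rding inequality and need no regularizing operator. The inverse of each equals the solution operator of the transmission problem, up to an operator of norm at most $2$, for all frequencies, partitions and coefficients. Their Galerkin discretizations are stable under a frequency-explicit condition of the same form as the preasymptotic condition for finite elements.
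\end{abstract}

\maketitle

\section{Introduction}

When a wave meets an object made of several materials, each material can be given the discretization that suits it: finite elements (FEM) where the coefficients vary, and boundary elements (BEM) where they are constant, in particular in the unbounded exterior. For a single interface, the symmetric coupling of Costabel \cite{Cos} does this and satisfies a G\r{a}rding inequality. It loses injectivity at certain frequencies, the spurious resonances, which Hiptmair and Meury \cite{HM} removed by means of a compact regularizing operator.

Bonazzoli and Claeys \cite{BC} extended this theory to partitions with cross-points, where three or more subdomains meet, using the multi-trace formalism of \cite{CH13,CH15}. They treat the equation $\Delta U+\kappa(x)^2U=-f$ with one connected Lipschitz heterogeneous subdomain without holes. Their main result is a pair of combined field formulations, again with a regularizing operator, that satisfy a G\r{a}rding inequality and are injective for all wavenumbers. Substructured couplings for more general partitions were developed later in \cite{BBCM1,BBCM2}; see \cite{BBMC} for their spurious resonances. Another approach \cite{FHS,GHS} replaces the free-space kernels by variationally defined layer potentials. For one smooth coupling interface, a frequency-explicit analysis is given in \cite{MPR}.

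Injectivity does not bound the inverse. For one homogeneous scatterer, Hiptmair, Moiola and Spence \cite{HMS} showed that the inverse of the standard first-kind integral operator contains the solution operator of an unphysical transmission problem, which can be very large while the physical problem is stable. They called this a \emph{spurious quasi-resonance}. Their remedy is an overdetermined system, whose stability constant is controlled by the physical solution operator.

Here we obtain such control for square FEM-BEM systems on general partitions. We first show that the formulations of \cite{BC} do not have it: in a non-trapping medium their inf-sup constant is $O(e^{-k/3})$ along a sequence of frequencies $k$, whatever the regularizing operator. We then introduce two couplings that use only the standard integral operators, at real and imaginary wavenumbers, without products or inverses. They have the following properties.
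\begin{enumerate}
\item The operator $\cB$ satisfies a G\r{a}rding inequality. If $\cS$ is the solution operator of the transmission problem, then
\[
\cB^{-1}=\cS-\cR,\qquad \|\cR\|\le 2 .
\]
The bound is the same for all frequencies, partitions and coefficients (Theorems~\ref{th:H} and~\ref{th:M}). The principal coefficient may jump, and may be rough and anisotropic in the heterogeneous part, whose topology is arbitrary.
\item $\|\cB^{-1}\|\le C\rho(k)$, where $\rho(k)$ is the normalized bound for the scattering problem with volume sources, of order $k$ in non-trapping media (Theorem~\ref{th:rho}).
\item The Galerkin method obeys the same bound as soon as $\rho(k)\eps_h^2$ is small, and is uniformly quasi-optimal if moreover $\rho(k)\eps_h$ is bounded (Theorem~\ref{th:gal}). Here $\eps_h$ is the Aubin--Nitsche constant of a coercive problem.
\end{enumerate}
The price is a larger number of boundary unknowns than in \cite{BC}.

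Several ingredients are borrowed. Expressing the inverse through solution operators follows \cite{HMS}. The hybrid formulation has the structure of the Nitsche coupling of Betcke, Bosy and Burman \cite{BBB}, who suggested a complex penalty for the Helmholtz equation; see also \cite{BBS,SW}. The multi-trace formulation uses the gap idea of \cite{CH13}, with an absorbing medium in the gap. Kernels unrelated to the physical medium, and Yukawa operators as impedances, were used by Claeys to handle cross-points \cite{Cl15,Cl21}. The discrete analysis adapts the elliptic projection argument \cite{FW,GS}.

Sections~\ref{sec:pb} and~\ref{sec:bio} set up the problem and the integral operators, and Section~\ref{sec:neg} contains the counterexample. Section~\ref{sec:split} proves the splitting on which everything else rests. The two formulations are studied in Sections~\ref{sec:H} and~\ref{sec:M}, their frequency dependence in Section~\ref{sec:freq}, and their discretization in Section~\ref{sec:gal}. Two technical estimates are proved in the appendices.

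\section{The transmission problem}\label{sec:pb}

Let $d\ge2$ and $n\ge0$. Let $\Omega_0,\dots,\Omega_n\subset\RR^d$ be pairwise disjoint Lipschitz open sets, with boundaries $\Gamma_j$ and outward normals $\mathbf n_j$. We assume that $\Omega_1,\dots,\Omega_n$ and $\RR^d\setminus\Omega_0$ are bounded, and write $\Omega_j^c=\RR^d\setminus\overline{\Omega}_j$. The heterogeneous part is
\[
\Omega_\Sigma=\RR^d\setminus(\overline\Omega_0\cup\dots\cup\overline\Omega_n).
\]
No set is assumed connected, and $\Omega_\Sigma$ need not be Lipschitz except in the multi-trace formulation. We fix an open ball $B\supset\RR^d\setminus\Omega_0$ and a cut-off $\chi\in C_c^\infty(B)$ equal to $1$ near $\RR^d\setminus\Omega_0$.

Let $\mu$ be a bounded measurable field of real symmetric, uniformly positive definite matrices, and let $\nu\in L^\infty(\RR^d;\mathbb C)$. On $\Omega_j$ they equal positive scalars $\mu_j,\nu_j$. For a frequency $k>0$ put $\kappa_j=k\sqrt{\nu_j/\mu_j}$. Given $f\in L^2(\Omega_\Sigma)$ and an entire solution $U_\inc$ of $\Delta U_\inc+\kappa_0^2U_\inc=0$, we seek $U\in H^1_\loc(\RR^d)$ such that
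\begin{equation}\label{eq:bvp}
-\dv(\mu\nabla U)-k^2\nu U=f\ \text{ in }\RR^d,\qquad U-U_\inc\text{ is outgoing}.
\end{equation}
Outgoing refers to the Sommerfeld condition with the relevant wavenumber, here $\kappa_0$. We say that \emph{uniqueness holds} if $f=0$ and $U_\inc=0$ imply $U=0$. This is always so in the setting of \cite{BC}, where $\mu=1$ and $\nu>0$.

Norms are weighted by a parameter $\sigma\ge1$:
\[
\|V\|_{1,\omega}^2=\|\nabla V\|_{L^2(\omega)}^2+\sigma^2\|V\|_{L^2(\omega)}^2 .
\]
Constants $C,c>0$ may depend on the partition, $\mu$, $\nu$ and $\chi$, but not on $k$, $\sigma$ or a discretization. In frequency-explicit statements we take
\begin{equation}\label{eq:regime}
k\ge1,\qquad \sigma=\lambda k\quad\text{with }\lambda\ge1\text{ fixed},
\end{equation}
and constants may also depend on $\lambda$. If uniqueness holds, the Fredholm alternative gives a solution $U_f$ of \eqref{eq:bvp} with $U_\inc=0$ for every $f\in L^2(B)$. We then set
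\[
\rho=\rho(k)=k\bigl(1+\sup\{\|U_f\|_{1,B}:\|f\|_{L^2(B)}=1\}\bigr).
\]
By \cite[Theorem~3.1]{MS}, under \eqref{eq:regime} we have
\begin{equation}\label{eq:free}
\|U_f\|_{1,B}\le C\|f\|_{L^2(B)}
\end{equation}
if $\mu$ is a scalar constant and $\nu>0$ is constant, or takes a smaller constant value on a ball than outside it.

\section{Trace spaces and boundary integral operators}\label{sec:bio}

Set $\HH(\Gamma_j)=H^{1/2}(\Gamma_j)\times H^{-1/2}(\Gamma_j)$. The duality pairing $\du\cdot\cdot$ is bilinear. For $\fu=(u,p)$ and $\fv=(v,q)$ put
\[
[\fu,\fv]=\du uq-\du pv,\qquad \pp\fu\fv=\du uq+\du pv,\qquad \tau\fv=(v,-q),
\]
so that $\pp\fu{\tau\fv}=-[\fu,\fv]$. Inside a boundary pairing, a volume function stands for its Dirichlet trace.

Let $m\in\mathbb C\setminus\{0\}$, and let $\kappa>0$ or $\kappa=i\sigma$. In the second case, outgoing means square integrable at infinity. We write $\gamma_m^jV=(V,m\,\mathbf n_j\cdot\nabla V)|_{\Gamma_j}$ for the traces from $\Omega_j$, and $\gamma^j_{m,c}V$ for the traces from $\Omega_j^c$, with the same normal. If $\mathcal G_\kappa$ is the outgoing fundamental solution of $-\Delta-\kappa^2$, define
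\begin{gather*}
\sG^j_{m,\kappa}\fv(x)=\int_{\Gamma_j}\bigl(m^{-1}q(y)\,\mathcal G_\kappa(x-y)-v(y)\,\mathbf n_j(y)\cdot\nabla_y\mathcal G_\kappa(x-y)\bigr)\,ds(y),\\
\sA^j_{m,\kappa}=\tfrac12(\gamma^j_m+\gamma^j_{m,c})\,\sG^j_{m,\kappa}.
\end{gather*}
Dropping indices, we recall three classical facts \cite{McL,SS}, \cite[Section~4]{BC}.
\begin{enumerate}
\item[(P1)] $\sG\fv$ is the unique outgoing solution of $\Delta\psi+\kappa^2\psi=0$ in $\RR^d\setminus\Gamma_j$, locally $H^1$ up to $\Gamma_j$ from each side, with $(\gamma-\gamma_c)\psi=\fv$.
\item[(P2)] $\sA$ is bounded on $\HH(\Gamma_j)$, changes by a compact operator when $\kappa$ changes, and satisfies $[\sA\fu,\fv]=[\sA\fv,\fu]$.
\item[(P3)] $\frac12+\sA=\gamma\sG$ is the projector onto $\cC$ along $\cC^c$, and $\sA-\frac12=\gamma_c\sG$. Here $\cC$ and $\cC^c$ are the spaces of \emph{Cauchy data}, that is, of traces of solutions in $\Omega_j$ and $\Omega_j^c$ respectively, outgoing when the set is unbounded.
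\end{enumerate}
If $Y=m^{-1}\mathcal G_\kappa*f$, with $f\in L^2$ compactly supported when $\kappa>0$, exchanging the integrations gives
\begin{equation}\label{eq:recip}
\int_{\RR^d}f\,\sG\fv=[\gamma Y,\fv].
\end{equation}
For $(m,\kappa)=(\mu_j,\kappa_j)$ we write $\gamma^j,\gamma^j_c,\sG_j,\sA_j,\cC_j,\cC_j^c$. For $(m,\kappa)=(\mu_j,i\sigma)$ we write $\sG_j^+,\sA_j^+$.

Let $\Lambda_j$ be the Dirichlet-to-Neumann map of $-\Delta+\sigma^2$ in $\Omega_j$. Let $\mathsf W_jv=\mathbf n_j\cdot\nabla\sG^j_{1,i\sigma}(v,0)$ be the hypersingular operator of the same equation. Both are real and symmetric. With $\sN_j$ equal to one of them, we use the norms
\[
\|v\|^2=\du{\sN_jv}{\bar v},\qquad \|q\|^2=\du q{\sN_j^{-1}\bar q},\qquad \|(v,q)\|^2=\|v\|^2+\|q\|^2 .
\]
The pairing $\pp\cdot\cdot$ then identifies $\HH(\Gamma_j)$ isometrically with its dual. For $\sN_j=\Lambda_j$, the norm $\|v\|$ is the minimum of $\|V\|_{1,\Omega_j}$ over all liftings $V$ of $v$.

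\begin{lemma}[Uniform estimates]\label{le:unif}
The two choices of $\sN_j$ give equivalent norms, uniformly in $\sigma\ge1$. Let $m>0$ be fixed.
\begin{enumerate}
\item[(a)] For $\omega=\Omega_j$ or $\Omega_j^c$, the traces of $V$ from $\omega$ have norm at most $C(\|V\|_{1,\omega\cap B}+\sigma^{-1}\|\Delta V\|_{L^2(\omega\cap B)})$. The Dirichlet trace is bounded by the first term alone.
\item[(b)] If $\psi=\sG^j_{m,i\sigma}\fu$ and $\sA=\sA^j_{m,i\sigma}$, then $\|\sA\fu\|\le C\|\fu\|$ and
\[
c\|\fu\|^2\le\Re\pp{\sA\fu}{\bar\fu}=m\|\psi\|^2_{1,\RR^d\setminus\Gamma_j}\le C\|\fu\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sN_j=\Lambda_j$ first. Stein's extension operator \cite[Chapter~VI]{St} is bounded in both $L^2$ and $H^1$, hence in the weighted norms uniformly in $\sigma$. Together with the cut-off $\chi$, this bounds the Dirichlet trace. It also gives each $v$ a lifting supported in $B$ with weighted norm at most $C\|v\|$. Green's formula with this lifting bounds the Neumann trace, which proves (a).

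For (b), we have $2\Re\pp{\sA\fu}{\bar\fu}=\pp{\gamma\psi}{\overline{\gamma\psi}}-\pp{\gamma_c\psi}{\overline{\gamma_c\psi}}$, and Green's formula on each side gives the stated identity. By (a), $\|\fu\|+\|\sA\fu\|\le C\|\psi\|_{1,\RR^d\setminus\Gamma_j}$, and the inequalities follow. Taking $m=1$ and $\fu=(v,0)$ gives the equivalence of the norms.
\end{proof}

\section{Spurious quasi-resonances of the combined field coupling}\label{sec:neg}

For $\mu=1$ and $n=1$, the multi-trace formulations of \cite[Sections~9 and~10]{BC} are posed on triples $(U,\fu_1,p_\Sigma)\in H^1(\Omega_\Sigma)\times\HH(\Gamma_1)\times H^{-1/2}(\Sigma)$, where $\Sigma=\partial\Omega_\Sigma$. We only need their bilinear form at a trial triple $(0,\fu_1,0)$. Tested with $(V,\fv_1,q_\Sigma)$, it equals
\begin{equation}\label{eq:BC}
\pp{(\sA^1_{1,\kappa_1}+\sA^1_{1,\kappa_0})\fu_1}{\fv_1}+\du{\Phi+\mathsf M^*\partial_{\mathbf n}\Phi}{q_\Sigma}_\Sigma+\du{\partial_{\mathbf n}\Phi}V_\Sigma .
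\end{equation}
Here $\Phi=\sG^1_{1,\kappa_0}\fu_1$, and $\mathsf M$ is the regularizing operator ($\mathsf M=0$ for the plain coupling). The next example uses the whispering gallery mechanism identified in \cite{HMS}.

\begin{proposition}[Exponential instability]\label{pr:neg}
Let $d=2$, let $\Omega_1$ be the unit disc, and let $\Omega_\Sigma$ be a disc at positive distance from it. Take $\mu=1$, $\nu=1/4$ in $\Omega_1$ and $\nu=1$ elsewhere. Under \eqref{eq:regime}, $\rho(k)\le Ck$. However, along a sequence $k\to\infty$, the inf-sup constant of the multi-trace formulations of \cite{BC} is at most $Ce^{-k/3}$. Neither $C$ nor the sequence depends on $\mathsf M$.
\end{proposition}

\begin{proof}
The bound on $\rho$ is \eqref{eq:free}. We have $\kappa_0=k$ and $\kappa_1=k/2$. The facts on Bessel functions used below are in \cite[Sections~10.5, 10.14 and~10.21]{NIST}. For large $\ell$, the first positive zero $z_\ell$ of $J_\ell$ lies in $(\ell,1.2\ell)$. On $(0,\ell]$ the functions $J_\ell$, $J_\ell'$, $-Y_\ell$ and $Y_\ell'$ are positive. Hence
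\[
kJ_\ell'(k)Y_\ell(k/2)-\tfrac k2Y_\ell'(k/2)J_\ell(k)
\]
is negative at $k=\ell$ and positive at $k=z_\ell$. Let $k\in(\ell,z_\ell)$ be a zero, and put $\fu_1=(Y_\ell(\kappa_1),\kappa_1Y'_\ell(\kappa_1))e^{i\ell\theta}$ in polar coordinates.

By the choice of $k$, the pair $\fu_1$ is a multiple of the traces of $J_\ell(\kappa_0r)e^{i\ell\theta}$. Therefore $\Phi=0$ outside $\Omega_1$ and $\sA^1_{1,\kappa_0}\fu_1=\fu_1/2$. Since $Y_\ell=i(J_\ell-H^{(1)}_\ell)$, (P3) shows that \eqref{eq:BC} reduces to $\pp{\mathfrak r}{\fv_1}$, where
\[
\mathfrak r=(\tfrac12+\sA^1_{1,\kappa_1})\fu_1=i\,(J_\ell(\kappa_1),\kappa_1J_\ell'(\kappa_1))e^{i\ell\theta}.
\]
The Wronskian of $J_\ell$ and $Y_\ell$ gives $|[\mathfrak r,\bar\fu_1]|=4$. So the inf-sup constant is at most $\|\mathfrak r\|/\|\fu_1\|\le\|\mathfrak r\|^2/4$. From $|J_\ell(x)|\le(x/2)^\ell/\ell!$, $xJ_\ell'=\ell J_\ell-xJ_{\ell+1}$ and $\kappa_1\le0.6\ell$ we get $\|\mathfrak r\|\le C\ell(0.3e)^\ell$. Finally, $2\log(0.3e)/1.2<-1/3$.
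\end{proof}

In this geometry the single-trace formulations of \cite{BC} coincide with the multi-trace ones, if the extension operator is chosen as in \cite[Section~10]{BC}. They are thus affected too.

\section{An absorbing complement of the exterior Cauchy data}\label{sec:split}

The residual $(\sA_j-\frac12)\fu_j$ of the Calder\'on identity is the trace of a fictitious wave in $\Omega_j^c$. In the example above, the fictitious waves of different subdomains are coupled and resonate together. We shall instead give each of them its own absorbing boundary condition. Put
\[
\zeta=e^{-i\pi/3},\qquad \cD_j=\{(z,\zeta\sN_jz):z\in H^{1/2}(\Gamma_j)\}.
\]

\begin{lemma}[Uniform splitting]\label{le:split}
For $j=0,\dots,n$ and all $k>0$ we have $\HH(\Gamma_j)=\cC_j^c\oplus\cD_j$. The projector $\sR_j$ onto $\cC_j^c$ along $\cD_j$ satisfies $\|\sR_j\|\le2$.
\end{lemma}

\begin{proof}
The map $\mathsf J(g,h)=h-\zeta\sN_jg$ has kernel $\cD_j$ and norm at most $\sqrt2$. Let $(w,r)\in\cC_j^c$. Green's formula in $\Omega_j^c$, with the radiation condition if $j\ge1$, gives $\Im\du r{\bar w}\ge0$. Hence
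\[
\|\mathsf J(w,r)\|^2=\|r\|^2+\|w\|^2-\Re\du r{\bar w}+\sqrt3\,\Im\du r{\bar w}\ge\tfrac12\|(w,r)\|^2 .
\]
Thus $\mathsf J$ is injective on $\cC_j^c$, and $\mathsf J(\cC_j^c)$ is closed in $H^{-1/2}(\Gamma_j)$.

Suppose that $v$ annihilates $\mathsf J(\cC_j^c)$, and let $\fv=(v,\zeta\sN_jv)$. This means that $[\mathfrak w,\fv]=0$ for all $\mathfrak w\in\cC_j^c$. By (P2) and (P3), for every $\fu$,
\[
0=[(\tfrac12-\sA_j)\fu,\fv]=[\fu,(\tfrac12+\sA_j)\fv].
\]
So $\fv\in\cC_j^c\cap\cD_j=\{0\}$. Therefore $\mathsf J$ maps $\cC_j^c$ onto $H^{-1/2}(\Gamma_j)$, and $\sR_j=(\mathsf J|_{\cC_j^c})^{-1}\mathsf J$ has norm at most $\sqrt2\cdot\sqrt2$.
\end{proof}

\section{Hybrid FEM-BEM formulation}\label{sec:H}

\subsection{Derivation of the formulation}
Our first formulation has one global Dirichlet unknown and one pair of traces on each $\Gamma_j$. Let $\VV$ be the quotient of $H^1(\RR^d)$ by $\bigoplus_jH^1_0(\Omega_j)$. Its elements are determined by their values on $\Omega_\Sigma$ and on the $\Gamma_j$. Set $\UU=\VV\times\prod_{j=0}^n\HH(\Gamma_j)$, with
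\[
\|(U,\fu)\|^2=\|U\|^2_{1,\Omega_\Sigma}+\sum_{j=0}^n\bigl(\|U|_{\Gamma_j}\|^2+\|\fu_j\|^2\bigr).
\]
Either choice of $\sN_j$ is allowed; $\sN_j=\mathsf W_j$ is the computable one. Put
\[
a(U,V)=\int_{\Omega_\Sigma}(\mu\nabla U\cdot\nabla V-k^2\nu UV).
\]
If $U$ solves \eqref{eq:bvp} and $\fu_j=(u_j,p_j)=\gamma^jU$, then
\[
(\sA_j-\tfrac12)\fu_j=\fg_j,\qquad u_j=U|_{\Gamma_j},\qquad a(U,V)+\sum_j\du{p_j}V=F(V)\quad\forall V\in\VV,
\]
with the \emph{scattering data} $F(V)=\int_{\Omega_\Sigma}fV$, $\fg_0=-\gamma^0U_\inc$, and $\fg_j=0$ for $j\ge1$. We add the weak forms of these equations and penalize $u_j-U$ by $\zeta\sN_j$. For $\bu=(U,\fu)$ and $\bv=(V,\fv)$, this gives
\begin{multline*}
b(\bu,\bv)=a(U,V)+\sum_{j=0}^n\Bigl(\pp{(\sA_j-\tfrac12)\fu_j}{\fv_j}+\du{u_j-U}{q_j}+\du{p_j}V\\
+\zeta\du{\sN_j(u_j-U)}{v_j-V}\Bigr)
\end{multline*}
and the \emph{hybrid FEM-BEM formulation}
\begin{equation}\label{eq:H}
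\boxed{\text{find }\bu\in\UU\text{ such that }b(\bu,\bv)=L(\bv)\text{ for all }\bv\in\UU.}
\end{equation}
Here $L(\bv)=F(V)+\sum_j\pp{\fg_j}{\fv_j}$. Every $L\in\UU'$ has this form, with $F\in\VV'$, $\fg_j=(g_j,h_j)\in\HH(\Gamma_j)$ and $\|L\|^2=\|F\|^2+\sum_j\|\fg_j\|^2$. We denote by $\cB:\UU\to\UU'$ the operator of $b$.

\subsection{Properties of the formulation}
To a general $L$ corresponds the transmission problem with source $F$ and jumps $\fg_j$: find $(U,\tilde\fu)\in\UU$ such that
\begin{equation}\label{eq:TH}
\tilde\fu_j\in\cC_j,\qquad \tilde u_j-g_j=U|_{\Gamma_j},\qquad a(U,V)+\sum_j\du{\tilde p_j-h_j}V=F(V)\quad\forall V\in\VV .
\end{equation}
This problem involves only the physical equations. For scattering data, its solutions correspond one-to-one to those of \eqref{eq:bvp}. Indeed, extend $U$ by $\sG_j\tilde\fu_j$ in each $\Omega_j$, and add $U_\inc$ in $\Omega_0$. The second condition says that the result is in $H^1_\loc(\RR^d)$. By Green's formula in the $\Omega_j$, the third is the weak form of \eqref{eq:bvp}.

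Define $\cR L=(0,(\sR_j\fg_j)_j)\in\UU$.

\begin{proposition}[Equivalence]\label{pr:eqH}
For every $L\in\UU'$, an element $\bu$ solves \eqref{eq:H} if and only if $\bu+\cR L$ solves \eqref{eq:TH}.
\end{proposition}

\begin{proof}
Put $z_j=u_j-U|_{\Gamma_j}$, $\fz_j=(z_j,\zeta\sN_jz_j)\in\cD_j$ and $\tilde\fu_j=\fu_j+\sR_j\fg_j$. Testing with $\fv_j$ alone, and then with $V$ alone, shows that \eqref{eq:H} is the system
\[
(\sA_j-\tfrac12)\fu_j+\fz_j=\fg_j,\qquad a(U,V)+\sum_j\du{p_j-\zeta\sN_jz_j}V=F(V).
\]
Since $(\sA_j-\frac12)\fu_j\in\cC_j^c$, Lemma~\ref{le:split} splits the first equation into
\[
(\sA_j-\tfrac12)\fu_j=\sR_j\fg_j\qquad\text{and}\qquad\fz_j=\fg_j-\sR_j\fg_j .
\]
By (P3), the former means $\tilde\fu_j\in\cC_j$. The latter reads $\tilde\fu_j-\fg_j=\fu_j-\fz_j$. As an equality in $\cD_j$, it is equivalent to its Dirichlet component, which is $\tilde u_j-g_j=U|_{\Gamma_j}$. When it holds, $p_j-\zeta\sN_jz_j=\tilde p_j-h_j$, so the equation tested with $V$ is the last one in \eqref{eq:TH}.
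\end{proof}

For scattering data, $\fg_0\in\cC_0^c$ and so $\sR_0\fg_0=\fg_0$. Hence the solution of \eqref{eq:H} consists of the total field and its traces.

Let $b_+$ be obtained from $b$ by replacing $\sA_j$ with $\sA_j^+$, and $a$ with
\[
a_+(U,V)=\int_{\Omega_\Sigma}(\mu\nabla U\cdot\nabla V+\sigma^2UV).
\]
Let $\cB_+$ be its operator and $\cK=\cB-\cB_+$. On $\UU$, the map $\tau$ changes the sign of all Neumann components.

\begin{proposition}[G\r{a}rding inequality]\label{pr:gH}
The operator $\cK$ is compact, and
\begin{equation}\label{eq:gard}
\|\cB_+\|\le C,\qquad \Re b_+(\bu,\bar\bu)\ge c\|\bu\|^2,\qquad b_+(\bu,\tau\bv)=b_+(\bv,\tau\bu).
\end{equation}
\end{proposition}

\begin{proof}
Compactness follows from (P2) and Rellich's theorem in $B$. Boundedness follows from Lemma~\ref{le:unif}. For $\bv=\bar\bu$, the terms $-\frac12\pp{\fu_j}{\bar\fu_j}+\du{u_j-U}{\bar p_j}+\du{p_j}{\bar U}$ have real part zero. Hence
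\[
\Re b_+(\bu,\bar\bu)=a_+(U,\bar U)+\sum_j\bigl(\Re\pp{\sA_j^+\fu_j}{\bar\fu_j}+\tfrac12\|u_j-U|_{\Gamma_j}\|^2\bigr),
\]
which is at least $c\|\bu\|^2$ by Lemma~\ref{le:unif}(b). Finally, the $j$th summand of $b_+(\bu,\tau\bv)$ is
\[
-[\sA_j^+\fu_j,\fv_j]-\tfrac12\pp{\fu_j}{\fv_j}+\du U{q_j}+\du{p_j}V+\zeta\du{\sN_j(u_j-U)}{v_j-V},
\]
and it is symmetric by (P2).
\end{proof}

\begin{theorem}[Inverse of the hybrid operator]\label{th:H}
Let $k>0$ and $\sigma\ge1$. The operator $\cB$ is invertible if and only if uniqueness holds for \eqref{eq:bvp}. In that case \eqref{eq:TH} has a unique solution $\cS L$ for every $L$, and
\begin{equation}\label{eq:main}
\cB^{-1}=\cS-\cR,\qquad\|\cR\|\le2 .
\end{equation}
In particular, $\|\cS\|-2\le\|\cB^{-1}\|\le\|\cS\|+2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:gH}, $\cB$ is Fredholm of index zero. By Proposition~\ref{pr:eqH} with $L=0$, its kernel is isomorphic to the space of solutions of \eqref{eq:bvp} with zero data. The formula is Proposition~\ref{pr:eqH}, and the bound is Lemma~\ref{le:split}.
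\end{proof}

\section{Multi-trace FEM-BEM formulation}\label{sec:M}

\subsection{Derivation of the formulation}
The space $\VV$ still contains the Dirichlet transmission conditions. We now pass to a Cartesian product of local spaces. In this section $\Omega_\Sigma$ is a Lipschitz open set, possibly disconnected and with holes, and $\Gamma_\Sigma=\Sigma$ is its boundary. Let $J=\{0,\dots,n,\Sigma\}$ and take $\sN_j=\Lambda_j$ for $j\in J$. This operator enters only the norms and the analysis.

Set $\HH=\prod_{j\in J}\HH(\Gamma_j)$ and $\cD=\prod_{j\in J}\cD_j$, where $\cD_\Sigma$ is defined like the other $\cD_j$. Pairings on $\HH$ are summed over $J$. The \emph{single-trace space} $\XX\subset\HH$ consists of the tuples such that the $u_j$ are the traces of one function in $H^1(\RR^d)$, and $\sum_{j\in J}\du{p_j}V=0$ for all $V\in H^1(\RR^d)$. Both pairings vanish on $\XX\times\XX$.

Imagine the subdomains separated by a thin gap, filled with the absorbing medium $\zeta(-\Delta+\sigma^2)$. They then interact through the operator
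\[
(\sQ\fu)_j=\sum_{l\in J}\gamma^j_\zeta\,\sG^l_{\zeta,i\sigma}\fu_l,\qquad j\in J,
\]
whose kernels decay exponentially on the scale $1/\sigma$. The following lemma is a variant of results in \cite{CH13,Cl21}.

\begin{lemma}[Gap operator]\label{le:Q}
The operator $\sQ$ is the projector onto $\cD$ along $\XX$. The form $[(\sQ-\frac12)\fu,\fv]$ is symmetric, $\Re\pp{(\sQ-\frac12)\fu}{\bar\fu}=\frac14\|\sQ\fu\|^2$, and $\|\sQ\|\le5$.
\end{lemma}

\begin{proof}
The function $\psi=\sG^l_{\zeta,i\sigma}\fu_l$ solves $-\Delta\psi+\sigma^2\psi=0$ in every $\Omega_j$, so $\sQ\fu\in\cD$. Consider the tuple with entries $\gamma_\zeta^j\psi$ for $j\ne l$, and $\gamma^l_{\zeta,c}\psi=\gamma^l_\zeta\psi-\fu_l$ for $j=l$. It lies in $\XX$. For its Dirichlet part, extend $\psi|_{\Omega_l^c}$ to $\RR^d$. For its Neumann part, compare Green's formula in $\Omega_l^c$ with the sum of Green's formulas in the $\Omega_j$, $j\neq l$. Summing over $l$ gives $\sQ\fu-\fu\in\XX$.

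For $\fz\in\cD$ we have $\pp\fz{\bar\fz}=\frac12\|\fz\|^2$, so $\cD\cap\XX=\{0\}$. This identifies $\sQ$. The pairing $[\cdot,\cdot]$ vanishes on $\cD\times\cD$ and on $\XX\times\XX$, so $[\sQ\fu,\fv]=[\fu,\fv-\sQ\fv]$, which gives the symmetry. With $\fz=\sQ\fu$ and $\mathfrak x=\fu-\fz\in\XX$,
\[
\Re\pp{(\sQ-\tfrac12)\fu}{\bar\fu}=\tfrac12\Re\pp{\fz-\mathfrak x}{\bar\fz+\bar{\mathfrak x}}=\tfrac12\pp\fz{\bar\fz}=\tfrac14\|\fz\|^2 .
\]
Hence $\frac14\|\fz\|^2\le\|\fz\|\|\fu\|+\frac12\|\fu\|^2$, and so $\|\fz\|\le5\|\fu\|$.
\end{proof}

We now redefine $\UU$ as the space
\[
\UU=H^1(\Omega_\Sigma)\times H^{-1/2}(\Sigma)\times\prod_{j=0}^n\HH(\Gamma_j)
\]
with the product norm, using $\|\cdot\|_{1,\Omega_\Sigma}$ on the first factor. To $\bu=(U,p_\Sigma,\fu_0,\dots,\fu_n)$ we attach the tuple $\fu\in\HH$ with $\fu_\Sigma=(U|_\Sigma,p_\Sigma)$. The transmission conditions read $\sQ\fu=0$. Adding this equation to the local ones leads to
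\[
b(\bu,\bv)=a(U,V)-\du{p_\Sigma}V+\sum_{j=0}^n\pp{(\sA_j-\tfrac12)\fu_j}{\fv_j}+\pp{\sQ\fu}{\fv}
\]
and to the \emph{multi-trace FEM-BEM formulation}
\begin{equation}\label{eq:M}
\boxed{\text{find }\bu\in\UU\text{ such that }b(\bu,\bv)=L(\bv)\text{ for all }\bv\in\UU.}
\end{equation}
A general element of $\UU'$ is $L(\bv)=F(V)+\du{g_\Sigma}{q_\Sigma}+\sum_{j=0}^n\pp{\fg_j}{\fv_j}$. The scattering data are as before, with $g_\Sigma=0$. We define $\cB$, $b_+$, $\cB_+$, $\cK$ and $\tau$ as in Section~\ref{sec:H}.

\subsection{Properties of the formulation}
Put $\fg_\Sigma=(g_\Sigma,0)$ and $\fg=(\fg_j)_{j\in J}$. The transmission problem with source $F$ and jumps $\fg$ now reads
\begin{equation}\label{eq:TM}
\tilde\fu_j\in\cC_j\ \ (0\le j\le n),\qquad\tilde\fu-\fg\in\XX,\qquad a(U,V)-\du{\tilde p_\Sigma}V=F(V)\quad\forall V\in H^1(\Omega_\Sigma).
\end{equation}
For scattering data it is again equivalent to \eqref{eq:bvp}. Define
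\[
\cR L=(0,\,-\zeta\Lambda_\Sigma g_\Sigma,\,\sR_0\fg_0,\dots,\sR_n\fg_n).
\]

\begin{proposition}[Equivalence]
For every $L\in\UU'$, an element $\bu$ solves \eqref{eq:M} if and only if $\tilde\bu=\bu+\cR L$ solves \eqref{eq:TM}.
\end{proposition}

\begin{proof}
Define $\fz\in\cD$ by $\fz_\Sigma=(g_\Sigma,\zeta\Lambda_\Sigma g_\Sigma)$ and $\fz_j=\fg_j-\sR_j\fg_j$ for $0\le j\le n$. Then $\tilde\fu-\fg=\fu-\fz$. Since $\sQ\fu\in\cD$, the equations tested with $q_\Sigma$ and with the $\fv_j$ are
\[
(\sQ\fu)_\Sigma=\fz_\Sigma,\qquad(\sA_j-\tfrac12)\fu_j+(\sQ\fu)_j=\fg_j .
\]
By Lemma~\ref{le:split}, they are equivalent to $\sQ\fu=\fz$ together with $\tilde\fu_j\in\cC_j$. By Lemma~\ref{le:Q}, $\sQ\fu=\fz$ means $\fu-\fz\in\XX$. When this holds, the equation tested with $V$ is $a(U,V)-\du{p_\Sigma-\zeta\Lambda_\Sigma g_\Sigma}V=F(V)$.
\end{proof}

\begin{proposition}[G\r{a}rding inequality]
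For the multi-trace formulation, $\cK$ is compact and \eqref{eq:gard} holds.
\end{proposition}

\begin{proof}
Compactness and boundedness follow as before, using Lemma~\ref{le:Q}. Write
\[
b_+(\bu,\bv)=a_+(U,V)+\sum_{j=0}^n\pp{\sA_j^+\fu_j}{\fv_j}+\pp{(\sQ-\tfrac12)\fu}\fv+\tfrac12[\fu_\Sigma,\fv_\Sigma].
\]
The symmetry follows from (P2), Lemma~\ref{le:Q} and $[\fu_\Sigma,\tau\fv_\Sigma]=-\pp{\fu_\Sigma}{\fv_\Sigma}$. For $\bv=\bar\bu$ the last term is purely imaginary, so
\[
\Re b_+(\bu,\bar\bu)\ge c\Bigl(\|U\|^2_{1,\Omega_\Sigma}+\sum_{j=0}^n\|\fu_j\|^2+\|\sQ\fu\|^2\Bigr).
\]
It remains to control $p_\Sigma$. Let $r_j$ be the Neumann components of $\sQ\fu$. Since $\fu-\sQ\fu\in\XX$, for all $V\in H^1(\RR^d)$ we have
\[
\du{p_\Sigma}V=\sum_{j\in J}\du{r_j}V-\sum_{j=0}^n\du{p_j}V .
\]
Taking for $V$ a uniformly bounded lifting of an element of $H^{1/2}(\Sigma)$ gives $\|p_\Sigma\|\le C(\|\sQ\fu\|+\sum_{j=0}^n\|\fu_j\|)$.
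\end{proof}

The proof of Theorem~\ref{th:H} now applies unchanged.

\begin{theorem}[Inverse of the multi-trace operator]\label{th:M}
Let $k>0$ and $\sigma\ge1$. The operator $\cB$ of \eqref{eq:M} is invertible if and only if uniqueness holds for \eqref{eq:bvp}. In that case \eqref{eq:main} holds, with $\cS$ the solution operator of \eqref{eq:TM}.
\end{theorem}

\section{Dependence on the frequency}\label{sec:freq}

From now on we assume \eqref{eq:regime} and uniqueness, and we treat both formulations together. Sums run over $j=0,\dots,n$. For $\bu\in\UU$, put $\psi_j=\sG_j^+\fu_j$ and
\[
|\bu|^2=k^2\|U\|^2_{L^2(\Omega_\Sigma)}+k^2\sum_j\|\psi_j\|^2_{L^2(\RR^d)} .
\]
Then $|\bu|\le C\|\bu\|$ by Lemma~\ref{le:unif}. We also introduce
\[
f_\Sigma=(k^2\nu+\sigma^2)U,\qquad f_j=\mu_j(\Delta+\kappa_j^2)(\chi\psi_j)\ \text{ off }\Gamma_j,\qquad Y_j=\sG_j\fu_j-\chi\psi_j .
\]
The function $Y_j$ has no jumps across $\Gamma_j$. It is therefore the outgoing solution of $-\mu_j(\Delta+\kappa_j^2)Y_j=f_j$ in $\RR^d$, and $(\sA_j-\sA_j^+)\fu_j=\gamma^jY_j$. Consequently
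\begin{equation}\label{eq:K}
\du{\cK\bu}\bv=-\int_{\Omega_\Sigma}f_\Sigma V+\sum_j\pp{\gamma^jY_j}{\fv_j}.
\end{equation}

\begin{lemma}\label{le:agmon}
Let $\delta_j=\operatorname{dist}(\cdot,\Gamma_j)$. Then $\|f_\Sigma\|_{L^2}+\|e^{\sigma\delta_j/2}f_j\|_{L^2}\le Ck|\bu|$. For fixed $k$, the map $\bu\mapsto(U|_{\Omega_\Sigma},\psi_0,\dots,\psi_n)$ is compact from $\UU$ to $L^2$.
\end{lemma}

\begin{proof}
This is an Agmon estimate. Let $\eta=\min(\sigma\delta_j,1)e^{\sigma\delta_j/2}$, which vanishes on $\Gamma_j$. Testing $-\Delta\psi_j+\sigma^2\psi_j=0$ with $\eta^2\bar\psi_j$ gives, in $L^2(\RR^d)$ norms,
\[
\|\nabla(\eta\psi_j)\|^2+\sigma^2\|\eta\psi_j\|^2=\|\psi_j\nabla\eta\|^2\le\tfrac14\sigma^2\|\eta\psi_j\|^2+C\sigma^2\|\psi_j\|^2 .
\]
Hence $\|e^{\sigma\delta_j/2}\psi_j\|+\sigma^{-1}\|\eta\nabla\psi_j\|\le C\|\psi_j\|$. Now
\[
f_j=\mu_j\bigl((\kappa_j^2+\sigma^2)\chi\psi_j+2\nabla\chi\cdot\nabla\psi_j+\psi_j\Delta\chi\bigr),
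\]
and $e^{\sigma\delta_j/2}\le C\eta$ on the support of $\nabla\chi$. This proves the estimate. Compactness follows from the weighted bound on $\psi_j$ and Rellich's theorem.
\end{proof}

\begin{theorem}[Frequency-explicit stability]\label{th:rho}
For both formulations, the operator $\cT=\cB^{-1}\cK$ satisfies $\|\cT\bu\|\le C\rho\,|\bu|$. Moreover,
\[
\|\cB\|\le Ck,\qquad\|\cB^{-1}\|\le C\rho(k).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:free} and Lemmas~\ref{le:unif}(a) and~\ref{le:agmon}, $\|\gamma^jY_j\|\le Ck|\bu|$. With \eqref{eq:K}, this gives $\|\cK\bu\|\le Ck|\bu|$, and hence $\|\cB\|\le Ck$.

Let $W$ be the outgoing solution of \eqref{eq:bvp} with source $-f_\Sigma$ in $\Omega_\Sigma$ and $-f_j$ in each $\Omega_j$. Then $\|W\|_{1,B}\le C\rho|\bu|$, and $\gamma^j(W+Y_j)\in\cC_j$. Since $W$ satisfies the transmission conditions, $W$ and the $\gamma^j(W+Y_j)$ solve \eqref{eq:TH} or \eqref{eq:TM} with the data \eqref{eq:K}. By \eqref{eq:main}, the volume component of $\cT\bu$ is thus given by $W$, and its component on $\Gamma_j$ is
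\begin{equation}\label{eq:T}
\gamma^j(W+Y_j)-\sR_j\gamma^jY_j .
\end{equation}
In the multi-trace case, its Neumann component on $\Sigma$ is the conormal derivative of $W$. By Green's formula and Lemmas~\ref{le:unif} and~\ref{le:split}, all these have norm at most $C(\|W\|_{1,B}+k|\bu|)\le C\rho|\bu|$. The last claim follows from $\cB^{-1}=(I-\cT)\cB_+^{-1}$ and \eqref{eq:gard}.
\end{proof}

\begin{remark}
In the medium of Proposition~\ref{pr:neg} we obtain $\|\cB^{-1}\|\le Ck$ for all $k\ge1$. This order is attained. Take $U=\eta e^{ikx_1}$ with a fixed nonzero $\eta\in C_c^\infty(\Omega_\Sigma)$, and all boundary unknowns zero. Then $\|\bu\|\ge ck$ and $\|\cB\bu\|\le C$.
\end{remark}

\section{Galerkin discretization}\label{sec:gal}

Let $\UU_h\subset\UU$ be a finite-dimensional subspace, invariant under complex conjugation and under $\tau$. The Galerkin problem is
\begin{equation}\label{eq:gal}
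\text{find }\bu_h\in\UU_h\text{ such that }b(\bu_h,\bv_h)=L(\bv_h)\text{ for all }\bv_h\in\UU_h .
\end{equation}
Define $\Pi_h:\UU\to\UU_h$ by $b_+(\bu-\Pi_h\bu,\bv_h)=0$ for all $\bv_h\in\UU_h$. By \eqref{eq:gard} and C\'ea's lemma, $\Pi_h$ is uniformly bounded and quasi-optimal. Put
\[
\eps_h=\sup_{\bu\ne0}\frac{|\bu-\Pi_h\bu|}{\|\bu\|}.
\]
This quantity concerns only the coercive form $b_+$. For fixed $k$, it tends to zero along any asymptotically dense family of subspaces, by the compactness in Lemma~\ref{le:agmon}. Let $\lambda_0$ be the constant of Lemma~\ref{le:layer} below, which depends only on the partition and on the ratios $\nu_j/\mu_j$.

\begin{lemma}\label{le:dual}
If $\lambda\ge\lambda_0$, then $\|(I-\Pi_h)\cT\bu\|\le C\rho\,\eps_h|\bu|$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eq:two}
|b_+(\cT\bu,\tau\bv)|\le C\rho\,|\bu|\,|\bv|\qquad\forall\,\bu,\bv\in\UU .
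\end{equation}
Let $\mathbf e=\bu-\cT\bu$, so that $\cB_+\cT\bu=\cK\mathbf e$. Keep the notation of the proof of Theorem~\ref{th:rho}. The volume component of $\mathbf e$ is $U-W$; let $\mathfrak e_j$ be its component on $\Gamma_j$. Let $f'_\Sigma,f_j'$ be the sources associated with $\bv$. By (P2), \eqref{eq:K} and \eqref{eq:recip},
\begin{equation}\label{eq:sym}
\du{\cK\mathbf e}{\tau\bv}=\du{\cK\bv}{\tau\mathbf e}=-\int_{\Omega_\Sigma}f_\Sigma'(U-W)-\sum_j\int_Bf_j'\,\sG_j\mathfrak e_j .
\end{equation}
Write $\sR_j\gamma^jY_j=\gamma^j_cZ_j$, where $Z_j$ solves the homogeneous equation in $\Omega_j^c$ and is outgoing if $j\ge1$. Put $y_j=Y_j-Z_j$ in $\Omega_j^c$. By \eqref{eq:T} and (P1),
\[
\sG_j\mathfrak e_j=\chi\psi_j-W\ \text{ in }\Omega_j,\qquad\sG_j\mathfrak e_j=\chi\psi_j+y_j\ \text{ in }\Omega_j^c .
\]
The functions $kU$, $kW$ and $k\psi_j$ have $L^2$ norm at most $C\rho|\bu|$ on the sets concerned. By \eqref{eq:sym} and Lemma~\ref{le:agmon} applied to $\bv$, it therefore suffices to show that
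\[
X_j:=k\|e^{-\sigma\delta_j/2}y_j\|_{L^2(\Omega_j^c\cap B)}\le Ck|\bu| .
\]
We have $-\mu_j(\Delta+\kappa_j^2)y_j=f_j$ in $\Omega_j^c$ and $\gamma_c^jy_j\in\cD_j$. Take the imaginary part of Green's formula for $y_j$. The boundary term and the radiated flux have the same sign, because $\Im\zeta<0$. With Lemma~\ref{le:agmon}, this gives
\[
\|\gamma_c^jy_j\|^2\le C\Bigl|\int_{\Omega_j^c}f_j\bar y_j\Bigr|\le C|\bu|X_j .
\]
Lemma~\ref{le:layer} then yields $X_j\le Ck^{1/2}(|\bu|^{1/2}X_j^{1/2}+|\bu|)$, so $X_j\le Ck|\bu|$. This proves \eqref{eq:two}.

The form $b_+(\cdot,\tau\,\cdot)$ is symmetric, and $\Pi_h$ is the orthogonal projector onto $\UU_h$ for this form. Hence
\[
|b_+((I-\Pi_h)\cT\bu,\tau\bv)|=|b_+(\cT\bu,\tau(I-\Pi_h)\bv)|\le C\rho\,|\bu|\,\eps_h\|\bv\|,
\]
and coercivity concludes the proof.
\end{proof}

\begin{theorem}[Discrete stability and convergence]\label{th:gal}
Let $\lambda\ge\lambda_0$. There are constants $c,C$, independent of $k\ge1$ and of $\UU_h$, with the following property for both formulations. If
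\[
\rho(k)\,\eps_h^2\le c,
\]
then \eqref{eq:gal} has a unique solution for every $L\in\UU'$. With $\bu=\cB^{-1}L$, it satisfies
\[
\|\bu_h\|\le C\rho(k)\|L\|,\qquad\|\bu-\bu_h\|\le C\bigl(1+\rho(k)\eps_h\bigr)\inf_{\bv_h\in\UU_h}\|\bu-\bv_h\| .
\]
\end{theorem}

\begin{proof}
Let $\bu_h$ be any solution, and put $\bw=\cB_+^{-1}\cB(\bu-\bu_h)$. Then $\Pi_h\bw=0$, so $|\bw|\le\eps_h\|\bw\|$. Moreover $\bu-\bu_h=\bw-\cT\bw$. Applying $I-\Pi_h$ to this identity and using Lemma~\ref{le:dual}, we get
\[
\|\bw\|\le\|(I-\Pi_h)\bu\|+C\rho\eps_h^2\|\bw\| .
\]
For small $c$ this gives $\|\bw\|\le2\|(I-\Pi_h)\bu\|$. By Theorem~\ref{th:rho}, $\|\bu-\bu_h\|\le(1+C\rho\eps_h)\|\bw\|$, which proves the error estimate. The case $L=0$ gives uniqueness, and hence existence.

Finally, $\bu=(I-\cT)\cB_+^{-1}L$, so $\|(I-\Pi_h)\bu\|\le C(1+\rho\eps_h)\|L\|$ by Lemma~\ref{le:dual}. Thus $\|\bu_h\|\le\|\bu\|+C(1+\rho\eps_h)^2\|L\|\le C\rho\|L\|$.
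\end{proof}

For the multi-trace formulation with lowest-order elements on non-matching meshes, Proposition~\ref{pr:rate} gives $\eps_h\le C(kh)^s$ for some $s>0$. Stability then holds when $(kh)^{2s}\rho(k)$ is small, and uniform quasi-optimality when $(kh)^s\rho(k)$ is small. These are the finite element conditions of \cite{GS}, with the regularity index $s$ in place of the polynomial degree. We do not determine the best $s$, and we do not address the better thresholds to be expected from high-order elements for smooth geometries.

\appendix

\section{Control of a wave near the boundary}

The free-space estimate bounds a wave on $B$ by its Cauchy data, with the loss of a factor $k$. Within a wavelength of the boundary, the loss is smaller.

\begin{lemma}\label{le:layer}
There is $\lambda_0\ge1$, depending only on the partition and the ratios $\nu_j/\mu_j$, such that the following holds under \eqref{eq:regime} with $\lambda\ge\lambda_0$. Let $f\in L^2(B)$. Let $y$ be locally $H^1$ up to $\Gamma_j$, solve $-\mu_j(\Delta+\kappa_j^2)y=f$ in $\Omega_j^c$, and be outgoing if $j\ge1$. Then
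\[
k\|e^{-\sigma\delta_j/2}y\|_{L^2(\Omega_j^c\cap B)}\le Ck^{1/2}\beta,\qquad\beta:=\|\gamma_c^jy\|+k^{-1}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an inequality in one dimension.} For $w\in L^2(\RR)$ and $\alpha>0$, with the unitary Fourier transform, we claim that
\begin{equation}\label{eq:1d}
\|e^{-\alpha t}w\|_{L^2(\RR_+)}\le k^{1/2}E+k^{-1/2}\|w\|_{L^2(\RR)},\qquad E:=\|w\|_{L^2(\RR_-)}+\|\hat w\|_{L^2(|\xi|>\alpha)} .
\end{equation}
This is a two-constants argument. The function $H(z)=(2\pi)^{-1/2}\int_0^\infty w(t)e^{izt}\,dt$ belongs to the Hardy space of the upper half-plane. Its $L^2$ norm is at most $E$ on $\RR\setminus[-\alpha,\alpha]$, and at most $\|w\|_{L^2}$ on $\RR$. Let $\omega(z)$ be the angle subtended at $z$ by $[-\alpha,\alpha]$, divided by $\pi$. It is harmonic, so there is a holomorphic $\Theta$ with $|\Theta|=k^{-\omega}$. The Hardy norm of $H\Theta$ is at most $E+k^{-1}\|w\|_{L^2}$. On the line $\Im z=\alpha$ we have $\omega\le1/2$, and the $L^2$ norm of $H$ there is the left-hand side of \eqref{eq:1d}. The claim follows.

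\emph{Step 2: extension.} Extend $y$ into $\Omega_j$ by a lifting of its Dirichlet trace, supported in $B$, with $\|y\|_{1,\Omega_j}\le C\beta$. The extension is outgoing and lies in $H^1_\loc(\RR^d)$. By Green's formula, $g=(\Delta+\kappa_j^2)y$ satisfies $|\du gV|\le C\beta\|V\|_{1,B}$. For $\phi\in L^2(B)$ we have $\int y\phi=-\du g{\mathcal G_{\kappa_j}*\phi}$. Hence \eqref{eq:free} gives $\|y\|_{L^2(B)}\le C\beta$.

\emph{Step 3: localization.} Cover $\Gamma_j$ by finitely many patches in $B$ in which, after a rotation, $\Omega_j=\{x_d<\varphi(x')\}$ with $\varphi$ Lipschitz. Let $\eta$ be a smooth cut-off for one patch, and $v=\eta y$. Then
\[
(\Delta+\kappa_j^2)v=\eta g+2\dv(y\nabla\eta)-y\Delta\eta
\]
has norm at most $C\beta$ in the dual of $\|\cdot\|_{1,\RR^d}$. For $|\xi|>2\kappa_j$ we have $|\xi|^2-\kappa_j^2\ge ck(|\xi|^2+\sigma^2)^{1/2}$. Therefore
\[
\|\hat v\|_{L^2(|\xi|>2\kappa_j)}+\|v\|_{L^2(x_d<\varphi)}\le C\beta/k,\qquad\|v\|_{L^2}\le C\beta .
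\]
Apply \eqref{eq:1d} with $\alpha=2\kappa_j$ to $w(t)=v(x',\varphi(x')+t)$, square, and integrate in $x'$. By Plancherel's theorem in $x'$,
\[
\|e^{-2\kappa_j(x_d-\varphi)}v\|_{L^2(x_d>\varphi)}\le Ck^{-1/2}\beta .
\]
On the support of $\eta$ we have $\delta_j\ge c_0|x_d-\varphi(x')|$, with $c_0>0$ depending only on the geometry. Choose $\lambda_0$ so that $\lambda_0c_0/2\ge2\sqrt{\nu_j/\mu_j}$ for all patches and all $j$. Summing over a partition of unity gives the result in a fixed neighbourhood of $\Gamma_j$. Outside it, the weight is at most $e^{-ck}$ and Step~2 suffices.
\end{proof}

\section{Approximation by lowest-order elements}

Consider the multi-trace formulation with $d\in\{2,3\}$ and all subdomains polyhedral. Assume that $\mu$ is piecewise Lipschitz on a finite partition of $\Omega_\Sigma$ into Lipschitz sets. Let $\hat B\supset B$ be a cube. For each $j\in J$, take a simplicial mesh of $\Omega_j\cap\hat B$ of size at most $h$, from a shape-regular family. The meshes need not match. Let $\UU_h$ consist of continuous piecewise affine functions for $U$ and the $u_j$, and of piecewise constants for all Neumann unknowns, on these meshes and their boundary meshes.

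\begin{proposition}\label{pr:rate}
Under \eqref{eq:regime}, there are $s\in(0,1/4)$ and $C$, independent of $k$ and $h$, such that $\eps_h\le C(kh)^s$ whenever $kh\le1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the dual problem.} We have $|\bv|=\sup_\phi|L_\phi(\bv)|$, where
\[
L_\phi(\bv)=k\int_{\Omega_\Sigma}\phi_\Sigma V+k\sum_{j=0}^n\int_{\RR^d}\phi_j\,\sG_j^+\fv_j,\qquad\sum_{j\in J}\|\phi_j\|_{L^2}^2\le1 .
\]
Let $\bw$ solve $b_+(\bw,\tau\bv)=L_\phi(\bv)$ for all $\bv$. By \eqref{eq:gard} and Galerkin orthogonality, $\eps_h\le C\sup_\phi\operatorname{dist}(\bw,\UU_h)$.

To compute $\bw$, let $W,y_j,Y_j\in H^1(\RR^d)$ solve
\begin{align*}
-\dv(\mu\nabla W)+\sigma^2mW&=k\textstyle\sum_{l\in J}1_{\Omega_l}\phi_l,\\
-\dv(m_j\nabla y_j)+\sigma^2m_jy_j&=k1_{\Omega_j^c}\phi_j,\\
\mu_j(-\Delta+\sigma^2)Y_j&=k\phi_j .
\end{align*}
Here $m=\mu_j$ in $\Omega_j$ and $m=1$ in $\Omega_\Sigma$, while $m_j=\zeta$ in $\Omega_j$ and $m_j=\mu_j$ in $\Omega_j^c$. We claim that $\bw$ consists of $W|_{\Omega_\Sigma}$, its conormal derivative on $\Sigma$, and the pairs $\mathfrak w_j=\gamma^jW-\gamma^j_\zeta y_j$.

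Indeed, the traces of $W$ lie in $\XX$, and $\gamma^j_\zeta y_j=\gamma^j_cy_j\in\cD_j$. So $(\sQ\mathfrak w)_\Sigma=0$ and $(\sQ\mathfrak w)_j=-\gamma^j_cy_j$. By (P1), the function equal to $W$ in $\Omega_j$ and to $y_j$ in $\Omega_j^c$ is $\sG_j^+\mathfrak w_j+Y_j$. Hence $(\sA_j^+-\frac12)\mathfrak w_j+(\sQ\mathfrak w)_j=-\gamma^jY_j$, and the claim follows from \eqref{eq:recip}.

\emph{Step 2: regularity.} We use the perturbation argument of \cite{BGL}, with weighted norms. Let $y$ be $W$ or one of the $y_j$, and put $\mathsf Dy=(\nabla y,\sigma y)$. Its equation has the form $\mathsf D^*\mathsf C\mathsf Dy=k\phi$ with $\|\phi\|_{L^2}\le1$. The matrix field $\mathsf C$ is piecewise Lipschitz, independent of $k$, and has uniformly positive real part. Fix $t>0$ such that $\|I-t\mathsf C\|_{L^\infty}<1$. Then
\[
\mathsf Dy=\mathsf P(I-t\mathsf C)\mathsf Dy+tk\,\mathsf D(\mathsf D^*\mathsf D)^{-1}\phi,\qquad\mathsf P=\mathsf D(\mathsf D^*\mathsf D)^{-1}\mathsf D^* .
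\]
Let $H^s_\sigma$ be $H^s(\RR^d)$ with the Fourier weight $(|\xi|^2+\sigma^2)^{s/2}$. On these spaces $\mathsf P$ has norm $1$, and the last term has norm at most $Ck^s$. Piecewise Lipschitz functions are multipliers of $H^{1/4}$, and hence of $H_\sigma^{1/4}$ uniformly in $\sigma\ge1$. By interpolation with $L^2$, the multiplier $I-t\mathsf C$ is a strict contraction of $H^s_\sigma$ for some small $s>0$, uniformly in $\sigma$.

A Neumann series now gives $\|\mathsf Dy\|_{H^s_\sigma}\le Ck^s$. Writing $\mathbf q$ for the flux $\mu\nabla W$ or $m_j\nabla y_j$, we obtain
\[
\|y\|_{H^{1+s}}+\|\mathbf q\|_{H^s}\le Ck^s,\qquad\|\dv\mathbf q\|_{L^2}\le Ck .
\]

\emph{Step 3: interpolation.} On each mesh, the Scott--Zhang interpolant approximates $y$ in the weighted $H^1$ norm with error at most $C(h^s+kh^{1+s})k^s\le C(kh)^s$. This handles the volume and Dirichlet components.

The lowest-order Raviart--Thomas interpolant $\mathbf q_h$ is defined on $H^s\cap H(\dv)$, see \cite[Chapters~16 and~17]{EG}. It has piecewise constant normal traces and satisfies
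\[
\|\mathbf q-\mathbf q_h\|_{L^2}\le C\bigl(h^s\|\mathbf q\|_{H^s}+h\|\dv\mathbf q\|_{L^2}\bigr),\qquad\dv\mathbf q_h=\pi_0\dv\mathbf q,
\]
where $\pi_0$ takes means over the elements. For $V\in H^1(\RR^d)$ supported in $B$,
\[
\du{\mathbf n_j\cdot(\mathbf q-\mathbf q_h)}V=\int_{\Omega_j\cap\hat B}\bigl((\mathbf q-\mathbf q_h)\cdot\nabla V+(V-\pi_0V)\dv\mathbf q\bigr).
\]
This is at most $C(kh)^s\|\nabla V\|_{L^2}$ in modulus, which handles the Neumann components.
\end{proof}

\end{document}
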